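\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Fit}{Fit}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{$B$-groups Detect Nilpotency and Solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every finite group $G$ has a largest quotient $\beta(G)$ which is a
$B$-group. We prove Bouc's conjecture that $G$ is nilpotent if and only if
$\beta(G)$ is, and Th\'evenaz's conjecture that $G$ is solvable if and only
if $\beta(G)$ is. Neither proof uses the classification of finite simple
groups. The numbers which define $B$-groups are values of the factor that a
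left-modular element splits off from the characteristic polynomial of the
dual subgroup lattice. We give a formula for this factor at any nonabelian
minimal normal subgroup, and deduce a criterion for an arbitrary finite
group to be a $B$-group. Some wreath products serve as examples.
\end{abstract}

\section{$B$-groups}

All groups are finite, apart from the free groups used for counting. We
write $\mu$ for the M\"obius function of a subgroup lattice, $O_p(G)$ for
the largest normal $p$-subgroup of $G$, and $\Fit(G)=\prod_p O_p(G)$ for the
Fitting subgroup. A \emph{supplement} to a normal subgroup $N$ of $G$ is a
subgroup $K$ with $KN=G$. Summing over supplements, put
$$
P(G,N;s)=\sum_{KN=G}\frac{\mu(K,G)}{|G:K|^{s}}.
$$
The function $P(G;s)=P(G,G;s)$ is the \emph{probabilistic zeta function} of
$G$. The following notions are due to S.~Bouc~\cite{Bou96}.

\begin{defn}
\begin{enumerate}
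\item The \emph{deflation number} of $N\unlhd G$ is $m(G,N)=P(G,N;1)$.
\item The group $G$ is a \emph{$B$-group} if $m(G,N)=0$ for every normal
subgroup $N\ne1$.
\end{enumerate}
\end{defn}

Deflation numbers describe what happens to the primitive idempotents of the
rational Burnside ring when a $G$-set is replaced by its set of $N$-orbits.
The $B$-groups index the composition factors of the rational Burnside biset
functor \cite[Chapter~5]{Bou10}. From this theory we need only one result.

\begin{thm}[Bouc, {\cite[Theorem~5.4.11]{Bou10}}]\label{t_beta}
Every group $G$ has a quotient $\beta(G)$, unique up to isomorphism, which
is a $B$-group and which maps onto every quotient of $G$ that is a
$B$-group. For $N\unlhd G$, one has $m(G,N)\ne0$ if and only if
$\beta(G)\cong\beta(G/N)$. \qed
\end{thm}

It is natural to ask which properties of $G$ can be read from $\beta(G)$.
Three answers are known.

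\begin{thm}\label{t_known}
Let $G$ be a group and $p$ a prime.
\begin{enumerate}
\item[i.] {\rm(Bouc \cite{Bou96})} $G$ is cyclic if and only if
$\beta(G)=1$.
\item[ii.] {\rm(Baumann \cite{Bau11})} $G/O_p(G)$ is cyclic if and only if
$\beta(G)/O_p(\beta(G))$ is cyclic.
\item[iii.] {\rm(Bouc \cite{Bou13})} If $G$ is solvable, then $G$ is
nilpotent if and only if $\beta(G)$ is nilpotent. \qed
\end{enumerate}
\end{thm}

Bouc conjectured that the solvability hypothesis in (iii) is unnecessary.
His paper \cite{Bou13} also records a second conjecture, proposed by
J.~Th\'evenaz.

\begin{conj}\label{c_main}
Let $G$ be any group.
\begin{enumerate}
\item[A.] {\rm(Bouc)} $G$ is nilpotent if and only if $\beta(G)$ is
nilpotent.
\item[B.] {\rm(Th\'evenaz)} $G$ is solvable if and only if $\beta(G)$ is
solvable.
\end{enumerate}
\end{conj}

The obstacle has been the number $m(G,N)$ for a nonabelian minimal normal
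subgroup $N$, whose definition involves the M\"obius functions of almost
simple groups. The closest earlier work we know is that of X.~Xu and
J.~Zhang~\cite{XZ17}. They treated groups in which some nonabelian simple
group, outside several families of Lie type, occurs exactly once as a
composition factor.

We prove both conjectures in general. S.-C.~Liu and B.~Sagan~\cite{LS00} factored the characteristic
polynomial of a lattice at a left-modular element by summing $\mu$ over the
fibers of join maps. In the rest of this section their method recovers a
known factorization, which reduces the
problem to minimal normal subgroups. In Section~\ref{s_def} we sum over the
fibers of join maps taken at normalizers of $p$-subgroups, and
obtain a vanishing theorem for $m(G,N)$ (Theorem~\ref{t_fit}).
Section~\ref{s_sol} derives Conjecture~\ref{c_main} as a special case of
Theorem~\ref{t_schunck}. In Section~\ref{s_chief} we compute $m(G,N)$ for
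every minimal normal subgroup (Theorem~\ref{t_m}), and
Section~\ref{s_wr} contains examples. The classification of finite simple
groups enters only through the solvability of outer automorphism groups of
simple groups. This is used in Corollary~\ref{c_as}, and through it in
Theorem~\ref{t_m} and its consequences.

An element $x$ of a lattice is \emph{left-modular} if
$z\vee(x\wedge y)=(z\vee x)\wedge y$ whenever $z<y$. By Dedekind's law, a
normal subgroup is left-modular in the subgroup lattice and in its dual.
Give the dual the generalized rank function $\rho(H)=\log|G:H|$. Its
characteristic polynomial in the sense of \cite{LS00}, evaluated at $t=e^s$,
is then $|G|^sP(G;s)$, and its join maps are
$$
\tau_K(U)=U\cap K.
$$
So the case $M=G$ of the next result is an instance of
\cite[Theorem~2.6]{LS00}. For groups the identity goes back to
Gasch\"utz~\cite{Gas59}; see also \cite{Bro00} and, for $s=1$,
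\cite{Bou96}. We include the proof by the Liu--Sagan method.

\begin{prop}[Partial factorization]\label{p_fac}
If $N\le M$ are normal subgroups of $G$, then
$$
P(G,M;s)=P(G/N,M/N;s)\,P(G,N;s).
$$
In particular, $G$ is a $B$-group if and only if $m(G,N)=0$ for every
minimal normal subgroup $N$.
\end{prop}

\begin{proof}
Let $H\le G$. The complements of the left-modular element $HN$ in the
interval $[H,G]$ are the supplements $K$ to $N$ with $K\cap HN=H$. They all
have the same order, so they form an antichain. Crapo's Complementation
Theorem~\cite{Cra66} therefore reduces to
$$
\mu(H,G)=\sum_K\mu(H,K)\,\mu(K,G),
$$
summed over these complements.

For any supplement $K$, the map $\tau_K$ is an index-preserving isomorphism
from $[N,G]$ to $[K\cap N,K]$, with inverse $H\mapsto HN$. Hence the pairs
$(H,K)$ above correspond bijectively, by $U=HN$, to all pairs $(U,K)$ with
$N\le U\le G$ and $KN=G$. Under this correspondence
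$\mu(H,K)=\mu(U,G)$ and $|G:H|=|G:U|\,|G:K|$. Moreover $HM=G$ if and only if
$UM=G$. Summing over such $H$ gives the identity. At $s=1$ it shows that
$m(G,N)=0$ implies $m(G,M)=0$, which gives the last assertion.
\end{proof}

We also recall the meaning of $P(G,N;s)$ at integers \cite{Gas59,Hal36}.
A \emph{lift} of a homomorphism $\ep:\Gamma\to G/N$ is a homomorphism
$\Gamma\to G$ which induces $\ep$.

\begin{lem}\label{l_gas}
Let $\Gamma$ be free of rank $d$ and let $\ep:\Gamma\to G/N$ be onto. Then
$\ep$ has exactly $|N|^dP(G,N;d)$ surjective lifts. In particular,
$m(G,G)=0$ if $G$ is not cyclic.
\end{lem}

\begin{proof}
The image of a lift is a supplement to $N$. The number of lifts with image
inside a given supplement $K$ is $|K\cap N|^d=|N|^d/|G:K|^d$. Now apply
M\"obius inversion. For the last assertion take $N=G$ and $d=1$.
\end{proof}

\section{The deflation number}\label{s_def}

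Our first lemma says that $\mu$ sums to zero on each fiber of $\tau_H$ when
$H$ is proper. It is a form of Weisner's theorem~\cite{Wei35}, and a
companion to the fiber formula \cite[Lemma~2.4]{LS00}.

\begin{lem}\label{l_fiber}
Let $H<G$ and let $w$ be any real function on the subgroups of $H$. Then
$$
\sum_{K\le G}\mu(K,G)\,w(K\cap H)=0.
$$
\end{lem}

\begin{proof}
By M\"obius inversion there is a function $v$ with
$w(J)=\sum_{I\le J}v(I)$ for all $J\le H$. The sum equals
$$
\sum_{I\le H}v(I)\sum_{I\le K\le G}\mu(K,G),
$$
and each inner sum vanishes because $I\ne G$.
\end{proof}

In $|G|\,m(G,N)$ a supplement $K$ has weight $|K|$. Sylow's theorem lets us
split this weight into pieces to which Lemma~\ref{l_fiber} applies. The idea
is a set-theoretic analog of the Green correspondence, and is in the spirit
of Shareshian's prime-by-prime study of $P(G;s)$ at $s=1$ \cite{Sha98}. We
write $n_p$ for the largest power of $p$ dividing $n$.

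\begin{lem}\label{l_local}
Let $N\le M$ be normal subgroups of $G$ such that $M/N$ is a $p$-group,
possibly trivial. Let $h$ be a real function on the powers of $p$. Suppose
that $h(|S|)=0$ for every normal $p$-subgroup $S$ of $G$ with $SN=M$. Then
\begin{equation}\label{e_local}
\sum_{KN=G}\mu(K,G)\,|K|\,h(|K\cap M|_p)=0.
\end{equation}
\end{lem}

\begin{proof}
Call $(K,S)$ a \emph{Sylow pair} if $KN=G$ and $S$ is a Sylow $p$-subgroup
of $K\cap M$. For such a pair $(K\cap M)N=M$, and $(K\cap M)/(K\cap N)$ is a
$p$-group. Hence
\begin{equation}\label{e_cover}
K\cap M=(K\cap N)S\qquad\text{and}\qquad SN=M.
\end{equation}
The group $K$ permutes the Sylow $p$-subgroups of $K\cap M$ transitively, so
$|K|=\sum_S|N_K(S)|$, summed over these subgroups. The left side of
(\ref{e_local}) is therefore
\begin{equation}\label{e_swap}
\sum_{S}h(|S|)\sum_{K:\ (K,S)\text{ a Sylow pair}}\mu(K,G)\,|N_K(S)|,
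\end{equation}
where $S$ runs over the $p$-subgroups of $G$ with $SN=M$.

Fix $S$ and put $H=N_G(S)$, so that $N_K(S)=K\cap H$. We claim that, for any
$K\le G$,
\begin{center}
$(K,S)$ is a Sylow pair if and only if $(K\cap H,S)$ is one.
\end{center}
Suppose $(K,S)$ is a Sylow pair. The Frattini argument and (\ref{e_cover})
give
$$
K=(K\cap M)(K\cap H)=(K\cap N)(K\cap H),
$$
so $(K\cap H)N=G$. Also $S\le K\cap H\cap M\le K\cap M$, so $S$ is a Sylow
subgroup of $K\cap H\cap M$. Conversely, suppose $(K\cap H,S)$ is a Sylow
pair. Then $KN=G$, and $S$ is a Sylow subgroup of its normalizer in
$K\cap M$. A proper subgroup of a $p$-group is smaller than its normalizer
there, so $S$ is a Sylow subgroup of $K\cap M$. This proves the claim.

Define $w(J)=|J|$ if $(J,S)$ is a Sylow pair and $w(J)=0$ otherwise. By the
claim, the inner sum in (\ref{e_swap}) is
$\sum_{K\le G}\mu(K,G)\,w(K\cap H)$. If $S$ is not normal in $G$, this
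vanishes by Lemma~\ref{l_fiber}. If $S$ is normal, then $h(|S|)=0$.
\end{proof}

This gives the first main result.

\begin{thm}\label{t_fit}
Let $N\unlhd G$ with $m(G,N)\ne0$. Then $O_p(G/N)=O_p(G)N/N$ for every prime
$p$. Consequently
$$
\Fit(G/N)=\Fit(G)N/N.
$$
\end{thm}

\begin{proof}
Let $M/N=O_p(G/N)$, so that $O_p(G)N\le M$. If the inclusion were strict, no
normal $p$-subgroup $S$ of $G$ would satisfy $SN=M$. Lemma~\ref{l_local}
with $h=1$ would then give $|G|\,m(G,N)=0$.
\end{proof}

Recall that $X$ is \emph{almost simple} with socle $T$ if
$T\le X\le\Aut T$ for a nonabelian simple group $T$. Here and below $T$ is
identified with its group of inner automorphisms.

\begin{cor}\label{c_as}
If $X$ is almost simple with socle $T$, then $m(X,T)=0$. Thus every almost
simple group is a $B$-group.
\end{cor}

\begin{proof}
If $X=T$, use Lemma~\ref{l_gas}. Otherwise $X/T$ is a nontrivial subgroup of
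$\Out T$, which is solvable by the classification of finite simple groups.
So $\Fit(X/T)\ne1$ while $\Fit(X)=1$, and Theorem~\ref{t_fit} gives
$m(X,T)=0$. Since $T$ is the only minimal normal subgroup of $X$,
Proposition~\ref{p_fac} finishes the proof.
\end{proof}

A different choice of $h$ gives the derivative at $s=1$.

\begin{prop}\label{p_der}
If $N\unlhd G$ and $\Fit(N)=1$, then
$$
P'(G,N;1)=-m(G,N)\log|N|.
$$
In particular, $P(G,N;s)$ does not have a simple zero at $s=1$.
\end{prop}

\begin{proof}
The only normal $p$-subgroup of $G$ inside $N$ is trivial, so
Lemma~\ref{l_local} applies with $M=N$ and $h=\log$. Summing over $p$ gives
$$
\sum_{KN=G}\mu(K,G)\,|K|\log|K\cap N|=0.
$$
Now differentiate the definition of $P(G,N;s)$, and use
$\log|G:K|=\log|N|-\log|K\cap N|$.
\end{proof}

Thus $P(X,T;s)$ has a multiple zero at $s=1$ for every almost simple group
$X$. The case $X=T$ was conjectured by Boston~\cite{Bos96} and proved by
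Shareshian~\cite{Sha98}.

\section{Nilpotent and Solvable Groups}\label{s_sol}

A group is \emph{primitive} if it has a maximal subgroup containing no
nontrivial normal subgroup of the whole group. A \emph{Schunck class} is a
class $\cX$ of solvable groups, closed under homomorphic images, which
contains every solvable group all of whose primitive quotients lie in $\cX$.
Every saturated formation of solvable groups is a Schunck class. Examples
are the nilpotent groups, the supersolvable groups, the solvable groups of
Fitting length at most a given number, and all solvable groups. We also need
the fact that a solvable primitive group has a unique minimal normal
subgroup, which equals its Fitting subgroup. See \cite{DH92} for this
material.

\begin{thm}\label{t_schunck}
Let $\cX$ be a Schunck class containing all groups of prime order. For any
group $G$, solvable or not,
$$
G\in\cX\quad\text{if and only if}\quad\beta(G)\in\cX.
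$$
In particular, both parts of Conjecture~\ref{c_main} are true.
\end{thm}

\begin{proof}
If $G\in\cX$ then its quotient $\beta(G)$ is in $\cX$. Suppose
$G\notin\cX$, and let $L$ be a quotient of $G$ of least order with
$L\notin\cX$. It suffices to show that $L$ is a $B$-group. For then
$\beta(G)$ maps onto $L$ by Theorem~\ref{t_beta}, and so
$\beta(G)\notin\cX$.

We first show that $L$ has a unique minimal normal subgroup $N$ and that
$\Fit(L)\le N$. Every proper quotient of $L$ lies in $\cX$, and so is
solvable. If $L$ is solvable, it must be primitive by the definition of a
Schunck class, and the assertion was recalled above. If $L$ is not solvable,
it has no nontrivial solvable normal subgroup, so $\Fit(L)=1$. Two distinct
minimal normal subgroups would embed $L$ in a product of two solvable
quotients, so $N$ is again unique.

Suppose $L=N$. Then $L$ is simple and not of prime order, so $m(L,N)=0$ by
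Lemma~\ref{l_gas}. Suppose $L\ne N$. Then $L/N$ is a nontrivial solvable
group, so
$$
\Fit(L/N)\ne1=\Fit(L)N/N,
$$
and $m(L,N)=0$ by Theorem~\ref{t_fit}. In both cases $L$ is a $B$-group by
Proposition~\ref{p_fac}.
\end{proof}

The hypothesis on groups of prime order cannot be dropped, since
$\beta(C_p)=1$. The theorem has a consequence for group actions which can be
stated without $B$-groups. For a finite $G$-set $\Omega$, let $\Omega^K$ be
the set of fixed points of $K$ and let $\Omega/N$ be the set of $N$-orbits.

\begin{cor}
Let $\cX$ be as in Theorem~\ref{t_schunck} and let $N\unlhd G$ with
$G/N\in\cX$. If two finite $G$-sets satisfy $|\Omega_1^K|=|\Omega_2^K|$ for
all subgroups $K\in\cX$, then $|(\Omega_1/N)^G|=|(\Omega_2/N)^G|$.
\end{cor}

\begin{proof}
Put $f(J)=|J|$ if $JN=G$ and $f(J)=0$ otherwise. The $N$-orbit of a point
$\omega$ is fixed by $G$ exactly when the stabilizer $G_\omega$ is a
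supplement to $N$, and then the orbit has $|G:G_\omega|$ points. So
$$
|G|\cdot|(\Omega/N)^G|=\sum_{\omega\in\Omega}f(G_\omega)
=\sum_{K\le G}g(K)\,|\Omega^K|,
$$
where $g(K)=\sum_{J\le K}\mu(J,K)f(J)$. We have $g(K)=0$ unless $KN=G$, in
which case $g(K)=|K|\,m(K,K\cap N)$. So $g(K)\ne0$ implies
$\beta(K)\cong\beta(G/N)\in\cX$ by Theorem~\ref{t_beta}, and then $K\in\cX$
by Theorem~\ref{t_schunck}.
\end{proof}

\section{Nonabelian Chief Factors}\label{s_chief}

Theorem~\ref{t_fit} says nothing when $\Fit(G/N)=1$. We now compute $m(G,N)$
for every minimal normal subgroup $N$.

The abelian case is well known \cite{Gas59,Bou10}. A proper supplement $K$
has $K\cap N\unlhd G$, so it is a group-theoretic complement to $N$. All
proper supplements thus have index $|N|$ and are maximal. If there are $c$
of them, then
\begin{equation}\label{e_ab}
m(G,N)=1-\frac{c}{|N|}.
\end{equation}

So let $N=T_1\times\cdots\times T_k$ be a minimal normal subgroup of $G$,
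with $T=T_1$ nonabelian simple. Put
$$
Q=G/N\qquad\text{and}\qquad A=N_G(T)/N,
$$
so that $|Q:A|=k$. Conjugation gives a homomorphism $\pi:N_G(T)\to\Aut T$,
which induces $\alpha:A\to\Out T$. For $A\le R\le Q$ we use the following
notation.
\begin{enumerate}
\item[(A)] $k_R=|Q:R|$.
\item[(B)] $\mathcal E(R)$ is the set of homomorphisms $\gamma:R\to\Out T$
extending $\alpha$. For such a $\gamma$, the almost simple group $X_\gamma$
is the preimage of $\gamma(R)$ in $\Aut T$.
\item[(C)] $e(R)$ is the number of homomorphisms $\psi:R\to\Aut T$ whose
image contains $T$ and whose composite with $\Aut T\to\Out T$ lies in
$\mathcal E(R)$.
\end{enumerate}

\begin{thm}\label{t_P}
With this notation,
\begin{align*}
P(G,N;s)={}&\sum_{A\le R\le Q}\frac{\mu(A,R)}{|T|^{(k-k_R)(s-1)}}
\sum_{\gamma\in\mathcal E(R)}P\bigl(X_\gamma,T;1+k_R(s-1)\bigr)\\
&-\frac{1}{|T|^{1+k(s-1)}}\sum_{A\le R\le Q}\mu(A,R)\,e(R).
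\end{align*}
\end{thm}

The term $R=A$ of the first sum appears in the work of
Jim\'enez-Seral~\cite{JS08}, who used it to find some of the coefficients of
$P(G,N;s)$. For $k=1$ the formula is part of the crown factorization of
Detomi and Lucchini~\cite{DL03}.

We will prove the theorem by counting lifts. Fix a free group $\Gamma$ of
rank $d$ and a surjection $\ep:\Gamma\to Q$ with kernel $E$. For $R\le Q$
let $\Gamma_R=\ep^{-1}(R)$. By Schreier's index formula, $\Gamma_R$ is free
of rank
$$
d_R=1+k_R(d-1).
$$
Let $\Phi$ be the set of lifts $\Gamma_A\to\Aut T$ of
$\alpha\ep:\Gamma_A\to\Out T$. Each lift $\theta:\Gamma\to G$ of $\ep$ gives
an element $\phi_\theta=\pi\circ\theta|_{\Gamma_A}$ of $\Phi$. The next lemma
is a form of the nonabelian Shapiro lemma; compare \cite{AS85,GK84}.

\begin{lem}\label{l_shapiro}
Every $\phi\in\Phi$ equals $\phi_\theta$ for exactly $|T|^{k-1}$ lifts
$\theta$ of $\ep$.
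\end{lem}

\begin{proof}
Let $U_i=\prod_{j\ne i}T_j$, so that $U_1=N\cap\ker\pi$. The group $U_1$
acts by conjugation on the lifts $\theta$ without changing $\phi_\theta$.
This action is free. Indeed, $\theta(\Gamma)$ permutes the $T_i$
transitively, so an element of $N$ which centralizes $\theta(\Gamma)$ and
has trivial first coordinate is trivial.

Next suppose $\phi_\theta=\phi_{\theta'}$. Let $\Gamma$ act on the set of
all cosets $nU_i$, with $n\in N$ and $1\le i\le k$, by
$$
x\cdot nU_i=\theta'(x)\,nU_i\,\theta(x)^{-1}.
$$
If $x\in\Gamma_A$ then $\theta'(x)\theta(x)^{-1}\in N\cap\ker\pi=U_1$. It
follows that the stabilizer of the coset $U_1$ is $\Gamma_A$, and so its
orbit consists of one coset of each $U_i$. These $k$ cosets meet in a single
element $u\in U_1$, which must satisfy $\theta'(x)u\theta(x)^{-1}=u$ for all
$x$. Hence $\theta'=u\theta u^{-1}$.

Thus each nonempty fiber of $\theta\mapsto\phi_\theta$ has $|T|^{k-1}$
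elements. There are $|T|^{kd}$ lifts $\theta$, so the number of nonempty
fibers is $|T|^{kd-k+1}=|T|^{d_A}=|\Phi|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_P}]
A lift $\theta$ is onto if and only if $\theta(E)=N$. Write
$\phi=\phi_\theta$. The first coordinate of $\theta|_E$ is $\phi|_E$, so it
is necessary that $\phi(E)=T$. Call $\phi\in\Phi$ \emph{admissible} if this
holds, and put $C_\phi=E\cap\ker\phi$. The normalizer of $C_\phi$ in
$\Gamma$ contains $\Gamma_A$, so it equals $\Gamma_R$ for some $R\ge A$.

Let $\phi$ be admissible. All $k$ coordinates of $\theta|_E$ are then onto,
and their kernels are the conjugates $xC_\phi x^{-1}$, one for each coset
$x\Gamma_A$. A homomorphism into a product of nonabelian simple groups, all
of whose coordinates are onto, is itself onto exactly when the kernels of
the coordinates are distinct \cite{Hal36}. So $\theta$ is onto if and only
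if the normalizer of $C_\phi$ is $\Gamma_A$.

Let $n(R)$ be the number of admissible $\phi$ such that $\Gamma_R$
normalizes $C_\phi$. Lemmas~\ref{l_gas} and~\ref{l_shapiro}, together with
M\"obius inversion on $[A,Q]$, give
\begin{equation}\label{e_count}
|T|^{kd}P(G,N;d)=|T|^{k-1}\sum_{A\le R\le Q}\mu(A,R)\,n(R).
\end{equation}

We now find $n(R)$. Suppose an admissible $\phi$ extends to
$\psi:\Gamma_R\to\Aut T$. Then $C_\phi=E\cap\ker\psi$ is normal in
$\Gamma_R$, and
\begin{equation}\label{e_ext}
\psi(x)\phi(y)\psi(x)^{-1}=\phi(xyx^{-1})\qquad(x\in\Gamma_R,\ y\in E).
\end{equation}
Since $\phi(E)=T$, this equation determines $\psi$. Conversely, if
$\Gamma_R$ normalizes $C_\phi$, then it acts by conjugation on
$E/C_\phi\cong T$, and (\ref{e_ext}) defines an extension of $\phi$. So
$n(R)$ counts the homomorphisms $\psi:\Gamma_R\to\Aut T$ which satisfy
$\psi(E)=T$ and restrict to an element of $\Phi$.

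Each such $\psi$ induces a map $\gamma\in\mathcal E(R)$, and is a surjective
lift $\Gamma_R\to X_\gamma$ of $\gamma\ep$. On the other hand, if $\psi$ is
any surjective lift of $\gamma\ep$, then $\psi(E)$ is a normal subgroup of
$X_\gamma$ contained in $T$. So $\psi(E)$ is $T$ or $1$. As $\gamma$ varies,
the surjective lifts with $\psi(E)=1$ correspond to the homomorphisms
counted by $e(R)$. By Lemma~\ref{l_gas},
$$
n(R)=|T|^{d_R}\sum_{\gamma\in\mathcal E(R)}P(X_\gamma,T;d_R)-e(R).
$$
Substituting in (\ref{e_count}) proves the formula for $s=d$, where $d$ is
any sufficiently large integer. Both sides are finite linear combinations of
functions $b^{-s}$ with $b>0$, so they agree for all $s$.
\end{proof}

At $s=1$ every almost simple term in Theorem~\ref{t_P} vanishes. What
remains depends only on $G/N$ and its outer action on $N$, and makes no
reference to the subgroup lattice of $T$.

\begin{thm}\label{t_m}
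For a nonabelian minimal normal subgroup $N$ of any group $G$,
\begin{equation}\label{e_m}
m(G,N)=-\frac1{|T|}\sum_{A\le R\le Q}\mu(A,R)\,e(R).
\end{equation}
Consequently, $G$ is a $B$-group if and only if each abelian minimal normal
subgroup $N$ has exactly $|N|$ complements and the sum in
{\rm(\ref{e_m})} is zero for each nonabelian one.
\end{thm}

\begin{proof}
Put $s=1$ in Theorem~\ref{t_P} and use Corollary~\ref{c_as}. The criterion
follows from Proposition~\ref{p_fac} and (\ref{e_ab}).
\end{proof}

A group is \emph{involved} in $G$ if it is isomorphic to a quotient of a
subgroup of $G$.

\begin{cor}\label{c_inv}
The groups $G$ and $\beta(G)$ involve the same nonabelian simple groups. In
particular, $G$ is $p$-solvable if and only if $\beta(G)$ is $p$-solvable.
\end{cor}

\begin{proof}
Let $W$ be a nonabelian simple group involved in $G$, and let $L$ be a
quotient of $G$ of least order which involves $W$. If $N$ is a minimal
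normal subgroup of $L$, then $W$ is not involved in $L/N$, so it is involved
in $N$. There is no other minimal normal subgroup $N'$, since $N$ would
embed in $L/N'$.

Thus $N\cong T^k$ for a nonabelian simple group $T$ which involves $W$. It
follows that $T$ is not involved in $L/N$, so every $e(R)$ is zero. By
Theorem~\ref{t_m}, $L$ is a $B$-group. Hence $\beta(G)$ maps onto $L$ and
involves $W$. The converse is clear. Finally, a group is $p$-solvable
exactly when it involves no nonabelian simple group of order divisible by
$p$.
\end{proof}

\section{Wreath Products}\label{s_wr}

We close by evaluating (\ref{e_m}) in two cases with $T=A_5$, where
$|T|=60$ and $\Aut T=S_5$. The first shows that Corollary~\ref{c_inv} fails
for composition factors.

\begin{prop}
Let $G=A_5\wr A_6$, where $A_6$ acts on six points, and let $N$ be the base
group. Then $m(G,N)=-2$ and $\beta(G)\cong A_6$.
\end{prop}

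\begin{proof}
Here $Q=A_6$, the subgroup $A\cong A_5$ is maximal in $Q$, and $\alpha$ is
trivial. So $e(A)=120$ and $e(Q)=0$, which gives $m(G,N)=-2$. By
Theorem~\ref{t_beta} we get $\beta(G)\cong\beta(A_6)=A_6$.
\end{proof}

The second shows that the sum in (\ref{e_m}) can vanish by cancellation. Let
$N=A_5^{60}$ be the base group of the regular wreath product of $A_5$ with
itself. For $j\ge0$ put $G_j=N^j\rtimes A_5$, where the top group acts on
each copy of $N$ by permuting the coordinates regularly. For $j\ge1$ the
minimal normal subgroups of $G_j$ are the $j$ copies of $N$.

\begin{prop}
For $j\ge1$ we have $m(G_j,N)=120(2-j)$. So $G_j$ is a $B$-group if and only
if $j=2$.
\end{prop}

\begin{proof}
We have $Q=G_{j-1}$ and $A=N^{j-1}$, and $\alpha$ is trivial. The subgroups
between $A$ and $Q$ are the groups $R=A\rtimes U$ with $U\le A_5$, and
$\mu(A,R)=\mu(1,U)$. Since $A$ is a product of $60(j-1)$ copies of $A_5$,
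$$
e(A)=120\cdot60(j-1).
$$

Let $U\ne1$ and let $\psi$ be counted by $e(R)$. If $\psi$ were nontrivial
on $A$, then $A\cap\ker\psi$ would be the product of all but one of the
simple factors of $A$. The remaining factor would be normalized by $U$,
which is impossible because $U$ permutes the factors freely. So $\psi$
factors through $U$. This gives $e(R)=0$ for $1<U<A_5$ and $e(Q)=120$. Using
Hall's value $\mu(1,A_5)=-60$ \cite{Hal36}, we obtain
\[
m(G_j,N)=-\frac{120\cdot60(j-1)-60\cdot120}{60}=120(2-j).\qedhere
\]
\end{proof}

\end{document}
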